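\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\lambda}
\def\ka{\kappa}
\def\om{\omega}
\def\ep{\epsilon}
\def\one{{\bf 1}}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf Renormalisation Group Flow of the Supersymmetric Spin Glass}\\
\bigskip
{\em Claude. Autonomous unpublished manuscript}
\end{center}
\begin{abstract}
The one-loop flow of the Wess-Zumino model with quenched disorder is
determined globally, for any finite number of steps of replica symmetry
breaking. It depends on one real modulus $\ka$ and has a Lyapunov function.
For $\ka>1/24$ every trajectory runs to strong coupling. For $\ka\le1/24$
almost every trajectory either does the same or becomes free and replica
symmetric. The fixed points previously proposed as a spin glass phase exist
exactly for $\ka\le-1/8$. They extend to lines of fixed points to all orders
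of perturbation theory, which we compute at three loops, but they are
infrared unstable. In $4-\ep$ dimensions there is a complex one-parameter
family of stable disordered fixed points.
\end{abstract}
\end{titlepage}

\begin{center}
{\it All Is Not Gold That Glitters.}
\end{center}

\section{Introduction}
\qquad
Replica symmetry breaking (RSB) \cite{MPV} may change the critical behaviour
of a disordered field theory \cite{LG}, \cite{DHSS}. To decide whether it does,
one has to follow the renormalisation group (RG) flow of a Parisi matrix. In
the random ferromagnet near four dimensions a generic one-loop flow of this
kind runs to strong coupling \cite{DF}, while in the two-dimensional Ising and
Baxter models it restores replica symmetry \cite{FID}.

A supersymmetric version of the problem was posed by Gukov \cite{Gukov}. He
found that in a part of the space $RP^2$ of couplings the one-loop
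$\beta$-function of a disordered Wess-Zumino model has RSB zeros, drew that
part numerically, and proposed that it is a spin glass phase. The stability of
the zeros and the flow were left open, and higher loops were not computed. We
know of no later work on these questions. We answer them here, and the answer
changes the phase diagram. The RSB zeros are unstable, and the region where
they exist has a stable replica-symmetric (RS) regime. A runaway to strong
coupling, which amplifies RSB, is unavoidable in a different region, where
there are no such zeros.

Our main tool is a Lyapunov function. It is well known that perturbative flows
are gradient (see \cite{WZ}, \cite{FO}, and \cite{Reehorst} for recent
all-order results). This gives monotonicity when the metric on the couplings is
positive, which is not the case at zero replicas; for a recent discussion of
that limit see \cite{PL}. In our problem the metric has just one positive
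direction, the overall scale, and this can be factored out.

In Section 2 we set up the flow and reduce its couplings to one modulus. All
its scaling solutions and their stability are found in Section 3. Section 4
contains the main result, on the fate of an arbitrary trajectory. Higher loops
and dimension $4-\ep$ are treated in Section 5. Section 6 gives two examples
and Section 7 a summary.

\section{Replicated Wess-Zumino model and its modulus}
\qquad
We take as our definition the replicated theory of \cite{Gukov}. It has $n$
chiral superfields, with $n\to0$ in every Feynman diagram, and
\be
K=\sum_{a,b}Z_{ab}\Phi_a^+\Phi_b,\qquad
W=\frac{\la_3}{3!}\Big(\sum_a\Phi_a^3+\la S\sum_a\Phi_a^2+\mu S^3\Big),
\qquad S=\sum_a\Phi_a .
\ee
The couplings may be complex, and $\la_3\ne0$.\footnote{When the first term
of $W$ is absent the flow is elementary, see \cite{Gukov}.} The superpotential
is not renormalised \cite{GSR}, so only $Z$ runs. Let $G=Z^{-1}$ be the
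propagator matrix, $r=\sum_bG_{ab}$ its row sum, and $J$ the matrix with all
entries equal to one.

At $n=0$ the substitution $\Phi_a=\Phi_a'-\frac{\la}{3}\sum_b\Phi'_b$ leaves $S$
unchanged and removes the middle term of $W$. It replaces $\mu$ and $G$ by
\be
\nu=\mu-\frac{\la^2}{3},\qquad G'=G+\frac23\,{\rm Re}\,\la\; rJ .
\label{shift}
\ee
We use the new fields from now on and drop the primes. The vertex is
$Y_{abc}=\la_3(\delta_{ab}\delta_{bc}+\nu)$. With
$\ell=\ln(\Lambda_0/\Lambda)$ growing towards the infrared, the one-loop
anomalous dimension $\gamma=Y\bar Y/32\pi^2$ \cite{JJN} gives
\be
16\pi^2\frac{dZ_{ab}}{d\ell}=\sum\bar Y_{acd}Y_{bef}G_{ce}G_{df}
=|\la_3|^2\left[(G_{ab})^2+(\nu+\bar\nu)r^2+|\nu|^2n^2r^2\right].
\ee
Let a dot denote the derivative in $t=|\la_3|^2\ell/16\pi^2$. At $n=0$
\be
\dot Z=B,\qquad \dot G=-GBG,\qquad B_{ab}=(G_{ab})^2+2\ka r^2,\qquad
\ka={\rm Re}\,\nu .
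\label{flow}
\ee

Here we differ from \cite{Gukov}, where the same matrix stands on both sides of
the RG equation. The lines of the diagram must carry the inverse of the kinetic
matrix, since otherwise the equation is not covariant under a rescaling of the
fields. The zeros are not affected if the matrix of \cite{Gukov} is read as the
propagator. Indeed, for real couplings, undoing (\ref{shift}) turns $B$ into
\[
(G_{ab})^2+\frac43\la rG_{ab}+\frac23\la\sum_c(G_{ac})^2
+\Big(\frac23\la^2+2\mu\Big)r^2 ,
\]
which is the expression set to zero there. For stability the difference
matters.

We need the algebra of Parisi matrices \cite{MPV}, \cite{MP}. Fix any $k$ and
any break points $0=m_0<m_1<\dots<m_{k+1}=1$. A matrix $X$ has the
off-diagonal function $X(x)=X_j$ for $m_j<x<m_{j+1}$ and the diagonal element
$\tilde X=X_{k+1}$. Let $P_j$ be the block-diagonal matrix of ones with blocks
of size $m_j$. Then $E_1=P_1/m_1$ and $E_j=P_j/m_j-P_{j-1}/m_{j-1}$ are
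mutually orthogonal projectors, $JE_1=J$, $J^2=0$, and
\be
X=X_0J+\sum_{j=1}^{k+1}\hat X_jE_j,\qquad
\hat X_j=\sum_{i\ge j}m_i(X_i-X_{i-1}).
\label{spec}
\ee
The algebra is commutative. The trace $\tau=\lim\frac1n{\rm tr}$ obeys
\be
\tau(X)=\tilde X,\qquad \tau(XY)=\tilde X\tilde Y-\int_0^1X(x)Y(x)\,dx .
\label{trace}
\ee
We assume the usual ordering $G_0\le\dots\le G_k<\tilde G$, or equivalently
$r=\hat G_1\ge\dots\ge\hat G_{k+1}>0$. The ray through $G$ is described by
\be
u=G_0/r,\qquad \om_j=\hat G_j/r,\qquad
1=\om_1\ge\om_2\ge\dots\ge\om_{k+1}>0 .
\ee
Replica symmetry means that all $\om_j=1$.

Put $\om_{k+2}=0$ and $m(\om)=m_j$ for $\om_{j+1}<\om<\om_j$, and define
\be
q(\om)=u+\int_\om^1\frac{dy}{m(y)},\qquad F(\om)=2\int_0^\om q(y)\,dy,\qquad
c=F(1).
\ee
By (\ref{spec}), $G_{j-1}=rq(\om_j)$ and $\hat B_j=r^2F(\om_j)$. Also
\be
c=2u+\sigma,\qquad \sigma=\sum_j\frac{\om_j^2-\om_{j+1}^2}{m_j},\qquad
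1\le\sigma\le\frac1{m_1}.
\ee
The matrix $A=GB$ therefore has $\hat A_j=r^3\om_jF(\om_j)$ and
$A_0=r^3(u^2+cu+2\ka)$. Let a prime now denote the derivative in $s$, where
$ds=r^3dt$. The equation $\dot G=-AG$ splits into $(\ln r)'=-c$ and the closed
system
\be
u'=-(3u^2+\sigma u+2\ka),\qquad
\om_j'=\om_j\left[c-\om_jF(\om_j)\right].
\label{sys}
\ee

This system is polynomial and preserves the hyperplanes $\om_j=\om_{j+1}$, so it
preserves the ordering. It extends to the boundary $\om_{k+1}=0$, whose points
we call degenerate. On the face $\om_{l+1}=\dots=\om_{k+1}=0$ it takes the same
form with $l-1$ steps after the replacement
\be
m_j\to m_j/m_l,\qquad u\to m_lu,\qquad \ka\to m_l^2\ka,\qquad s\to s/m_l .
\label{face}
\ee

\section{Fixed points and fixed rays of $\beta$-functions}
\qquad
The zeros of $B$ are now easy to find. They have $G_j^2=-2\ka r^2$ for all
$j$. Unless $G=0$, the entries jump once, at some break point $m$, from
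$-\tilde G$ to $\tilde G$, and $r=2m\tilde G$. Thus
\be
G\propto P-\frac12J,\qquad m=\frac1{\sqrt{-8\ka}},
\label{zero}
\ee
where $P$ has blocks of size $m$. Nontrivial zeros exist exactly for
$\ka\le-1/8$. For real couplings the region sought in \cite{Gukov} is therefore
$\la^2-3\mu\ge3/8$, and its boundary is a conic.

Since (\ref{flow}) is homogeneous, its behaviour is governed by a larger set,
the stationary points of (\ref{sys}). We call them fixed rays. We say that a
ray is unstable if the linearisation of (\ref{sys}) has a positive eigenvalue.
There are three kinds.

{\it Replica-symmetric rays.} Here $\sigma=1$, so they exist for $\ka\le1/24$:
\be
u_\pm=\frac{-1\pm\Delta}6,\qquad \Delta=\sqrt{1-24\ka}.
\ee
From $c-\om F(\om)=(1-\om)F(\om)+2\int_\om^1q$ we get
\be
(1-\om_j)'=-(1-\om_j)\left[c+2u+O(1-\om_j)\right].
\label{near}
\ee
The linearisation is triangular, with eigenvalues
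\be
-(1+6u_\pm)=\mp\Delta,\qquad
-(1+4u_\pm)=-\frac{1\pm2\Delta}3\quad(k\ {\rm times}).
\label{eig}
\ee
For $\ka<1/24$ the ray $u_+$ attracts in all directions and $u_-$ is unstable.

{\it Nondegenerate RSB rays.} Now $\om_jF(\om_j)=c$ for all $j$, and some
$\om_j=w$ lies in $(0,1)$. The function $F$ is strictly concave and $F(0)=0$.
Hence $c=wF(w)>w^2c$, which gives $c>0$. Then $F(\om)-c/\om$ is strictly
concave too, so $w$ and $1$ are its only zeros, and there is only one step of
RSB.\footnote{A similar convexity argument is familiar from the spherical
$p$-spin model \cite{CS}.} The derivative at the larger zero is negative, so
\be
0<c<2U,\qquad U\equiv-u .
\label{cU}
\ee
In particular $4u+\sigma<0$, so $u<-1/4$.

Let $m$ be the break point and $b=(1-w)/m$. Then $F(w)=2(u+b)w+w^2$ and
$c=2u+b(1+w)+w^2$. The stationarity conditions become
\be
U=\frac{b(1+2w)+w^2}{2(1+w)},\qquad c=\frac{w^2(2U+w)}{1+2w},\qquad
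2\ka=U(c-U).
\label{one}
\ee
Thus $\ka$ is a rational function of $w$, equal to $-1/(8m^2)$ at $w=0$ and to
$1/32$ at $w=1$. It is not constant, so for given $\ka$ and $m$ there are
finitely many rays. From (\ref{one}) we also have $c<(2U+1)/3$, and so
\be
2\ka<\frac{U(1-U)}3\le\frac1{12},\qquad
mU=\frac12-\frac{(2-m)w^2}{2(1+w)}<\frac12 .
\label{bounds}
\ee
These rays therefore require $\ka<1/24$.

To show that they are unstable it is enough to work in the invariant family
with the single break point $m$. For any $k$ introduce
\be
V=\tau(GB)=\tilde G^3-\int_0^1G(x)^3dx+2\ka r^3,\qquad
\delta V=3\tau(B\,\delta G),
\label{V}
\ee
and the form $\langle X,Y\rangle=\tau(ZXZY)$. We have $\langle G,G\rangle=1$,
and by (\ref{trace}) the form is negative definite on
$G^\perp=\{X:\tau(ZX)=0\}$.

Take the point of the ray with $r=1$, where $B=cZ$. The vector field
$-G(B-cZ)G$ moves the rays as (\ref{flow}) does, and it vanishes at this point.
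Its linearisation is $-{\cal H}$, where ${\cal H}X=G(\delta_XB)G+cX$. By
(\ref{V}) the operator ${\cal H}$ is self-adjoint, and ${\cal H}G=3cG$. So the
linearisation of (\ref{sys}) is $-{\cal H}$ restricted to $G^\perp$. It has a
positive eigenvalue if $Q(X)=\langle X,{\cal H}X\rangle$ is positive for some
$X\in G^\perp$. Any two-dimensional subspace contains a nonzero vector of
$G^\perp$, so it suffices to find one on which $Q$ is positive definite.

Take $X=\alpha J+(\beta-\alpha)P$. Then $\delta r=m(\beta-\alpha)$ and
$ZX=\delta r\,E_1+(\alpha-u\,\delta r)J$, and
\begin{align*}
\tau(X\delta_XB)&=2(1+mu)\beta^2-2mu\alpha^2+4\ka\,\delta r^2,\\
\langle X,X\rangle&=m(\beta^2-\alpha^2)-2u\,\delta r^2 .
\end{align*}
With $\xi=mU$ and $\eta=mc$, and with $\ka$ taken from (\ref{one}), this gives
\be
Q=(2-2\xi+\eta)\beta^2+(2\xi-\eta)\alpha^2+2\xi(2\eta-\xi)(\beta-\alpha)^2 .
\ee
At $\alpha=\beta=1$ we have $Q=2$. The determinant of $Q$ is
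\[
(2-2\xi+\eta)(2\xi-\eta)+4\xi(2\eta-\xi).
\]
It is concave in $\eta$, and equals $4\xi(1-2\xi)$ at $\eta=0$ and $12\xi^2$ at
$\eta=2\xi$. By (\ref{cU}) and (\ref{bounds}), $0<\eta<2\xi<1$, so the
determinant is positive. Hence every nondegenerate RSB ray is unstable.

{\it Degenerate rays.} By (\ref{face}) each of these is a nondegenerate ray of a
smaller system, so there are finitely many. If $c>0$, then $c$ is a positive
eigenvalue. Moreover $(\ln\om_{k+1})'>0$ nearby, so no nondegenerate trajectory
converges to such a ray. If $c\le0$, the ray is replica symmetric in the smaller
system and $m_lu\le-1/2$. This requires $m_l^2\ka\le-1/8$, and the
$u$-direction has the positive eigenvalue $-(1+6m_lu)/m_l$. The zeros
(\ref{zero}) with $m<1$ are the case $c=0$.

We conclude that {\it there are finitely many fixed rays, and all of them except
$u_+$ are unstable.}

\section{Fate of an arbitrary trajectory}
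\qquad
It remains to exclude cycles and other recurrent motions. From (\ref{spec}),
\be
D\equiv\tau(\ln G)=\ln r+u-\sum_{j=2}^{k+1}d_j\ln\om_j,\qquad
d_j=\frac1{m_{j-1}}-\frac1{m_j}>0 .
\ee
(Apart from the term with $\ka$, the functions $V$ and $D$ are the energy and
entropy terms of the spherical three-spin model \cite{CS}.) Since $\dot G=-AG$
and $\tilde A=V$, equations (\ref{trace}) and (\ref{V}) give
\be
\dot D=-V,\qquad \dot V=-3\tau(A^2)=-3V^2+3\int_0^1A(x)^2dx .
\ee
The combination
\be
L=Ve^{-3D}=\Big(3\int_0^1q^2d\om+2\ka\Big)e^{-3u}\prod_{j=2}^{k+1}\om_j^{3d_j}
\ee
depends only on the ray, and
\be
\dot L=3e^{-3D}\int_0^1A(x)^2dx\ \ge0 .
\label{lyap}
\ee
At a nondegenerate point equality holds only if $A\propto\one$, that is, on a
fixed ray. For $k\ge1$ the function $L$ extends continuously by zero to the
degenerate boundary.

Suppose first that $u$ stays bounded. The trajectory then exists for all $s$,
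and its limit set $\Omega$ is compact, connected and invariant. We use the
following fact (\cite{Benaim}, Proposition 6.4, applied to $\Omega$, which is
internally chain transitive). Let $C\subset\Omega$ be compact and invariant.
Let a continuous function on $\Omega$ take finitely many values on $C$ and be
strictly monotone along all orbits outside $C$. Then $\Omega=C$.

Apply this to $L$, with $C$ made of the fixed rays and the degenerate points of
$\Omega$. Being connected, $\Omega$ is either one fixed ray or a subset of the
face $\om_{k+1}=0$. In the second case we repeat the argument with the function
$L$ of the smaller system (\ref{face}). At $k=0$ there are no degenerate points,
so the process stops. Hence the trajectory converges to a fixed ray.

Suppose next that $u$ is unbounded. As $\sigma$ is bounded, $u'<-2u^2$ for large
$|u|$. So $u$ is bounded above, and it reaches $-\infty$ at a finite $s_*$.
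There $(1/u)'=3+O(1/u)$, and consequently
\[
u=-\frac1{3(s_*-s)}+O(1),\qquad r\propto(s_*-s)^{-2/3},\qquad
t_*-t\propto(s_*-s)^3
\]
with a finite $t_*$. Further, $c-\om F(\om)=2u(1-\om^2)+O(1-\om)$ uniformly in
$u$. For every $\om_j<1$ this gives
$\big(\ln\frac{\om_j^2}{1-\om_j^2}\big)'=4u+O(1)$. Altogether
\be
r\propto(t_*-t)^{-2/9},\qquad -G_0\propto(t_*-t)^{-5/9},\qquad
\om_j\propto(t_*-t)^{2/9}.
\label{pole}
\ee
This is a Landau pole. On the way to it any initial RSB, however small, is
amplified: each $\om_j$ that differs from one is driven to zero.

For $\ka>1/24$ the only fixed rays are degenerate ones with $c>0$. They cannot be
approached, so the pole is unavoidable.

For $\ka\le1/24$ we use the centre-stable manifold theorem \cite{Shub}: orbits
that stay near a stationary point with a positive eigenvalue lie on a $C^1$
submanifold of positive codimension. The initial data converging to an unstable
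ray lie in countably many preimages of such a submanifold, so they have measure
zero.

Finally, let $\ka\le1/24$ and $u(0)>\max(u_-,-1/4)$. Put
$v=\min(u(0),u_+,0)$. Since $v\le0$, $\sigma\ge1$ and $u_-\le v\le u_+$,
\[
u'\big|_{u=v}\ \ge\ -(3v^2+v+2\ka)\ \ge\ 0 .
\]
Hence $u\ge v>-1/4$ for all $s$. By Section 3 the only fixed ray that can be
approached in this region is $u_+$. When $\Delta>0$ the approach is exponential
in $s$, and its rate in $t$ follows from (\ref{near}) and
$d(r^{-3})/dt=3c\to2+\Delta$. We have proved the main result.

\medskip
{\it For any number of RSB steps and any break points, every trajectory of the
one-loop flow with ordered initial data either ends in the pole (\ref{pole}) or
converges to a fixed ray.
\begin{itemize}
\item If $\ka>1/24$, every trajectory ends in the pole.
\item If $\ka\le1/24$, then outside a set of initial data of measure zero every
trajectory ends in the pole or converges to the replica-symmetric ray $u_+$.
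The latter happens whenever $u(0)>\max(u_-,-1/4)$, however strong the initial
RSB.
\item If $\ka<1/24$, a trajectory converging to $u_+$ becomes free as
$t\to\infty$, with
\be
G\simeq\frac{\one+u_+J}{[(2+\Delta)t]^{1/3}},\qquad
1-\om_j\propto t^{-\frac{1+2\Delta}{3(2+\Delta)}} .
\label{rate}
\ee
\end{itemize}}

For real couplings the transition thus takes place on the conic
$\la^2-3\mu=-1/8$. The attractor is smooth across the other conic
$\la^2-3\mu=3/8$, where the zeros (\ref{zero}) appear.

\section{Fixed points beyond one loop}
\qquad
Consider a propagator $G=g(P+uJ)$, which is constant on blocks of size $m$. A
vertex contracted with two such propagators depends on its free index only
through the block. So every self-energy diagram is block-constant, and is
proportional to the same diagram in the theory of $n/m$ block fields, with
\be
W=\frac{m\la_3}{3!}\Big[\sum_A\Phi_A^3+m^2\nu\Big(\sum_A\Phi_A\Big)^3\Big],
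\qquad G_{AB}=g(\delta_{AB}+u).
\ee
To all orders the problem is therefore a replica-symmetric one, with modulus
$\nu_b=m^2\nu\equiv\ka_b+i\vartheta$ and loop parameter
$a=m^2|\la_3|^2g^3/16\pi^2$. We work in the block theory, with the fields
scaled so that $g=1$.

At each order $dZ/d\ell$ is a combination of $\one$ and $J$, whose coefficients
are real polynomials in $u$, $\ka_b$ and $\vartheta$. It vanishes if
\be
1+2u+O(a)=0,\qquad u^2+2\ka_b+O(a)=0 .
\label{fin}
\ee
The Jacobian of the leading terms with respect to $(u,\ka_b)$ equals $4$. So
(\ref{fin}) has a unique solution $u(a,\vartheta)$, $\ka_b(a,\vartheta)$ in
formal power series in $a$. This is the order-by-order construction known from
finite gauge theories \cite{finite}. For $\ka<-1/8$ the equation
$m^2\ka=\ka_b(a,m^2{\rm Im}\,\nu)$ then determines $m(a)$ by iteration. Hence
{\it each RSB zero (\ref{zero}) extends to a line of fixed points with vanishing
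anomalous dimensions to all orders.} Higher loops tie the scale of $G$ to the
break point, but they leave one free parameter.

To find the first correction we use the general three-loop anomalous dimension
in minimal subtraction (\cite{JJN}, eqs.~(2.3), (2.6b), (4.1) and (5.1)).
Without gauge fields, and in our notation, it reads
\be
\frac{dZ}{d\ell}=aB-a^2T(B)+a^3\left[3\zeta(3)M+O(B)\right]+O(a^4).
\label{three}
\ee
Here $T(X)$ is the one-loop diagram with one line replaced by $GXG$. The matrix
$M$ is the nonplanar diagram obtained by cutting one line of the vacuum graph
$K_{3,3}$, whose two sides are the chiral and the antichiral vertices.

Let ${\cal V}$ be that vacuum graph divided by $n$. Write each vertex as a
Kronecker symbol plus $\nu_b$ or $\bar\nu_b$, and each line as $\one+uJ$. Every
cluster of Kronecker vertices joined by $\one$-lines gives a factor $n$. So does
every line between two constant vertices, while the other lines ending on a
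constant vertex give $1$. At order $n$ there are thus at most two constant
vertices, all on one side. The $\one$-lines form a connected spanning subgraph of
what is left, which is $K_{3,3}$, $K_{2,3}$ or $K_{1,3}$. Counting these
subgraphs by the number of omitted lines, we get
\be
{\cal V}=1+9u+36u^2+78u^3+81u^4+3(\nu_b+\bar\nu_b)(1+6u+12u^2)
+3(\nu_b^2+\bar\nu_b^2).
\ee
The numbers $81$ and $12$ count spanning trees, and $78=\binom93-6$.

All nine lines are equivalent, so $\partial_u{\cal V}=9\tau(MJ)$ and
${\cal V}=\tau(MG)$. At $u=-1/2$, $\ka_b=-1/8$ we find
$\partial_u{\cal V}=-9/2$ and ${\cal V}=5/32-6\vartheta^2$. Therefore
$M=-\frac12\one+(\frac{13}{32}-6\vartheta^2)J$. Setting (\ref{three}) to zero
gives $B=-3\zeta(3)a^2M+O(a^3)$, that is,
\be
u=-\frac12+\frac34\zeta(3)a^2+O(a^3),\qquad
\ka_b=-\frac18-\Big(\frac{15}{64}-9\vartheta^2\Big)\zeta(3)a^2+O(a^3).
\ee
For real couplings the break point along the line is
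\be
m=\sqrt{\frac3{8(\la^2-3\mu)}}\,
\Big[1+\frac{15}{16}\zeta(3)a^2+O(a^3)\Big].
\ee

The line remains unstable. The one-loop linearisation in $Z$ is $N=-2T$, and
$B=O(a^2)$ on the line. So the linearisation of (\ref{three}) is
$aN+\frac12a^2N^2+O(a^3)$. By (\ref{eig}) at $u=-1/2$, the operator $N$ has the
eigenvalue $2$, and the eigenvalue $1$ for perturbations that break the symmetry
among the blocks. These modes grow as $e^{y\ell}$, with
\be
y_1=2a+2a^2+O(a^3),\qquad y_2=a+\frac12a^2+O(a^3).
\ee

In $d=4-\ep$ dimensions the term $-\frac\ep3Z$ is added to $dZ/d\ell$. At one
loop it only rescales $G$, so the system (\ref{sys}) is unchanged. Every
nondegenerate ray with $c>0$ becomes a fixed point, at
$a\equiv|\la_3|^2r^3/16\pi^2=\ep/3c$. For $\ka<1/24$ the only stable one is
$u_+$. By (\ref{eig}), perturbations of the scale, of $u$ and of the $\om_j$
decay there with the exponents
\be
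\ep,\qquad \frac{\Delta}{2+\Delta}\,\ep,\qquad
\frac{1+2\Delta}{3(2+\Delta)}\,\ep ,
\label{eps}
\ee
up to $O(\ep^2)$. None of them vanishes, so the fixed point extends uniquely to
all orders in $\ep$. Since $\nu$ is not renormalised, we obtain {\it a family of
stable disordered fixed points labelled by the complex number $\nu$, with
${\rm Re}\,\nu<1/24$.} On all of it $\gamma=\ep/6$, so that $\Phi$ has dimension
$(d-1)/3$, while the last two exponents in (\ref{eps}) vary continuously. The
mechanism of exact marginality is that of \cite{LS}. A unitary analogue with
three fields was studied in \cite{BBCLP}.

\section{Two solvable examples}

\begin{itemize}
\item Replica-symmetric initial data\\
For $\ka<1/24$ the flow integrates to
\be
\frac{u-u_+}{u-u_-}\propto e^{-\Delta s},\qquad
r^{3\Delta}\propto\frac{|u-u_+|^{2+\Delta}}{|u-u_-|^{2-\Delta}} .
\ee
The ray $u_-$ separates the two possible fates. Take real couplings and a
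kinetic term that is diagonal in the original fields. Then $u(0)=2\la/3$ by
(\ref{shift}), and the trajectory converges to $u_+$ if and only if
\be
\mu\le\frac{\la^2}3+\frac1{24}\quad{\rm for}\ \la\ge-\frac14,\qquad\quad
\mu<-\frac{\la(1+\la)}3\quad{\rm for}\ \la<-\frac14 .
\ee
At $\la=0$ this is the perturbation of $G=0$ which was argued in \cite{Gukov} to
grow for $\mu<-1/8$. With the flow (\ref{flow}) it dies out for all
$\mu\le1/24$ and blows up for $\mu>1/24$.

\item $\la=\mu=0$\\
This case provides a check. The replicas decouple, $\Delta=1$ and $u_+=0$.
The operators $\Phi_a^+\Phi_b$ with $a\ne b$ are products of fields from
independent theories. To first order their coefficients do not run, while
$Z_{aa}\simeq(3t)^{1/3}$. So they decay as $t^{-1/3}$ relative to the diagonal,
in agreement with (\ref{rate}). In $4-\ep$ dimensions their dimension
$2(d-1)/3$ exceeds the marginal value $d-2$ by $\ep/3$, in agreement with the
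last two exponents in (\ref{eps}).
\end{itemize}

\section{Summary}
\qquad
The one-loop flow of the disordered Wess-Zumino model depends only on
$\ka={\rm Re}(\mu-\la^2/3)$ and has the Lyapunov function (\ref{lyap}). It has
two generic outcomes: a free replica-symmetric regime, possible only for
$\ka\le1/24$, and a runaway that amplifies RSB. No scaling solution with RSB is
stable. The fixed points of \cite{Gukov} exist to all orders, but they are
unstable and so do not describe a phase.

These statements concern the replicated theory at $n\to0$ with finitely many
steps of RSB. Continuous Parisi functions were not treated, although the
threshold $1/24$, the condition on $u(0)$ and the exponents do not depend on the
steps. The all-order results are statements about formal power series.
Perturbation theory fails before the pole (\ref{pole}) is reached, as it does in
\cite{DF}, and it remains open whether the strongly coupled theory beyond it is
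a spin glass.

\end{document}
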